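\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{a4wide}
\usepackage[parfill]{parskip}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\subp}{\mathbb{S}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\two}{2\mathcal{L}}
\newcommand{\dia}{\lozenge}
\newcommand{\C}{\mathcal{C}}
\newcommand{\lift}[1]{\mathrel{\overline{#1}}}
\newcommand{\eps}{\varepsilon}

\title{Finitary Effectivity Functions and Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doberkat and S\'anchez Terraf proved that a two-level modal logic
characterizes state bisimilarity for finitary stochastic effectivity
functions on standard Borel spaces. This paper gives a short proof from
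first principles, in which a nested sequence of compact sets replaces the
Blackwell--Mackey Theorem and the theory of analytic sets behind it. Their
companion theorem on image-finite kernels is proved without measurable
selections, and for all measurable spaces.
\end{abstract}

\maketitle

\section{Introduction}

A nondeterministic labelled Markov process offers in each state a set of
distributions for the next state~\cite{DSW}. A stochastic effectivity
function describes a game between two players, Angel and Demon: it lists for
each state the sets of distributions into which Angel can force the
outcome~\cite{Dob}. Both models come with a notion of bisimulation and with a
modal logic, and one wants to know whether states that satisfy the same
formulas are bisimilar.

Doberkat and S\'anchez Terraf~\cite[Section~4.3]{DS} answer this question for
their logic $\two$: \emph{logically equivalent states of a finitary
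effectivity function on a standard Borel space are bisimilar.} We regard this
as the main theorem of their paper. They single out one further result,
namely that an image-finite nondeterministic kernel on a Polish space
generates an effectivity function~\cite[Section~4.2]{DS}. Both are proved
below.

The difficulty in the main theorem is that formulas compare two measures on
countably many sets only, while a bisimulation has to compare them on every
Borel set that is invariant under logical equivalence. In~\cite{DS} this gap
is closed by the Blackwell--Mackey Theorem~\cite[Theorem~4.5.7]{Sri}, which
says that each such set lies in the $\sigma$-algebra generated by the
formulas. That theorem rests on the theory of analytic sets and on Lusin's
Separation Theorem. The $\pi$-$\lambda$-Theorem then supplies separating
formulas, from which a contradiction is assembled. This route is the customary
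one for labelled Markov processes~\cite{DEP}; the streamlined proof of Clerc,
Fijalkow, Klin and Panangaden~\cite{CFKP} takes it as well, using the Unique
Structure Theorem.

There is, however, no need to locate an invariant set $Q$ exactly, since only
its measure matters. We choose a suitable compact set $K\subseteq Q$ of almost
the same measure and collect the states which the first $n$ formulas cannot
tell from some point of $K$. These sets are finite Boolean combinations of
formulas, and by compactness they decrease to a set between $K$ and $Q$. This
settles the measure theory. For the modal part we observe that a finitary
effectivity function commutes with monotone limits of sets, so that Angel's
matching set can be written down directly. The same observation yields the
theorem on kernels, for which \cite{DS} uses the Polish topology on the space
of measures and the selection theorem of Kuratowski and Ryll-Nardzewski.

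The ingredients have predecessors. The choice of $K$ comes from the usual
proof of Lusin's theorem on the continuity of measurable functions, and
Lemma~\ref{lem:compact} is a pared-down form of the classical argument that
Radon measures are perfect; see \cite{Saz} and \cite[Section~7.5]{Bog}. No
novelty is claimed for it as a fact of measure theory. The closest work on
bisimulation is that of Pachl and S\'anchez Terraf~\cite{PS}, who use inner
regularity to construct semipullbacks of labelled Markov processes. Their
argument goes on to use the universal measurability of analytic sets and a
version of Strassen's extension theorem. Describing a measure by the rational
tests it passes is taken from~\cite[Lemma~3.1]{DSW}, and the pigeonhole step
goes back to Hennessy and Milner~\cite{HM}. Continuity along monotone
sequences is a familiar device for random sets; compare~\cite{Her}.

\subsubsection*{Outline}
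Section~\ref{sec:measures} contains the compactness argument, and
Section~\ref{sec:models} introduces the two models. Kernels and the logic are
treated in Section~\ref{sec:bisim}. The main theorem is
Theorem~\ref{thm:main}; its proof uses only Lemmas~\ref{lem:compact}
and~\ref{lem:limits}. Section~\ref{sec:sub} draws a consequence for
subsystems, and Section~\ref{sec:concl} concludes. From~\cite{DS} we take
definitions only.

\section{Measures and Compact Sets}\label{sec:measures}

We fix notation, recall the inner regularity of Borel measures, and use it to
compare two measures on invariant sets.

\subsection{Measurability}
For a measurable space $S$, let $\subp(S)$ be the set of subprobability
measures on $S$, and let $w(S)$ be the smallest $\sigma$-algebra on $\subp(S)$
for which all evaluations $\mu\mapsto\mu(Q)$ at measurable sets $Q$ are
measurable. The space $S$ is \emph{standard Borel} if its measurable sets are
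the Borel sets of some complete separable metric.

Let $R$ be a symmetric relation on a set. A subset is \emph{$R$-closed} if it
contains with each $x$ all $y$ such that $x\mathrel{R}y$. When $R$ is a
relation on $S$, the measurable $R$-closed sets form a $\sigma$-algebra
$\Sigma_R$, and we define an equivalence relation on $\subp(S)$ by
\[
  \mu\lift{R}\nu \iff \mu(Q)=\nu(Q)\text{ for all }Q\in\Sigma_R.
\]

\subsection{The Basic Tool}
The following is a textbook fact~\cite[Theorem~17.11]{Kec}. Its standard proof
is included so that the reader can see everything on which the main theorem
depends.

\begin{theorem}\label{thm:regular}
Let $\mu$ be a finite Borel measure on a complete separable metric space $S$.
For each Borel set $B$ and each $\eps>0$ there is a compact $K\subseteq B$
with $\mu(B\setminus K)<\eps$.
\end{theorem}

\begin{proof}
Consider the sets $B$ which admit, for every $\eps>0$, a closed $F$ and an
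open $G$ with $F\subseteq B\subseteq G$ and $\mu(G\setminus F)<\eps$. Closed
sets qualify through their $1/n$-neighborhoods, and the property passes to
complements. It also passes to countable unions: choose $F_n,G_n$ with errors
of sum less than $\eps$, and take $\bigcup_{n\le N}F_n$ and $\bigcup_nG_n$
with $N$ large. So every Borel set $B$ has such an $F$. By separability there
are finite unions $U_n$ of closed balls of radius $1/n$ with
$\mu(S\setminus U_n)<\eps2^{-n}$. The set $F\cap\bigcap_{n\ge1}U_n$ is closed
and totally bounded, hence compact, and it misses less than $2\eps$ of the
measure of $B$.
\end{proof}

\subsection{Invariant Sets}
This is the step which replaces the Blackwell--Mackey Theorem and the
$\pi$-$\lambda$-Theorem.

\begin{lemma}\label{lem:compact}
Let $S$ be standard Borel, and let $\C=\{C_1,C_2,\dots\}$ be a family of Borel
sets which contains $S$ and is closed under finite intersections. Put
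$x\mathrel{R}y$ iff $x$ and $y$ lie in the same members of $\C$. If
$\mu,\nu\in\subp(S)$ agree on $\C$, then $\mu\lift{R}\nu$.
\end{lemma}

\begin{proof}
1. Membership in $C_1,\dots,C_n$ partitions $S$ into finitely many
\emph{$n$-cells}; let $[x]_n$ be the one containing $x$. The indicator
function of a cell is a product of factors $1_{C_i}$ and $1-1_{C_i}$.
Multiplied out, it is a linear combination of indicator functions of members
of $\C$. Hence $\mu$ and $\nu$ agree on all cells.

2. Let $Q\in\Sigma_R$ and $\eps>0$. For each $n\geq1$, use
Theorem~\ref{thm:regular} to choose a compact subset of $Q\cap Z$ for every
$n$-cell $Z$, in such a way that the union $K_n$ of these finitely many sets
satisfies $\mu(Q\setminus K_n)<\eps2^{-n}$. Then $K:=\bigcap_nK_n$ is a subset
of $Q$ with $\mu(Q\setminus K)<\eps$, and each set
$K\cap[x]_n=K\cap(K_n\cap[x]_n)$ is compact.

3. The sets $D_n:=\{x\mid K\cap[x]_n\neq\varnothing\}$ contain $K$ and
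decrease to a set $D$. Each $D_n$ is a union of $n$-cells, so $\mu(D)=\nu(D)$.
If $x\in D$, the nested nonempty compact sets $K\cap[x]_n$ have a common point
$y$. Since $y\in Q$ and $y\mathrel{R}x$, we get $x\in Q$. Thus
$K\subseteq D\subseteq Q$, and
\[
  \mu(Q)-\eps\le\mu(D)=\nu(D)\le\nu(Q).
\]
Hence $\mu(Q)\le\nu(Q)$. The same holds for $S\setminus Q$, and
$\mu(S)=\nu(S)$, so equality follows.
\end{proof}

\section{The Two Models: Kernels and Effectivity Functions}\label{sec:models}

Let $S$ be a measurable space. We recall the two models from~\cite{DS} and
record the consequence of finiteness which drives the proofs.

\subsection{Nondeterministic Kernels}
A kernel lists the distributions that are available in a state.

\begin{definition}
A map $\kappa:S\to w(S)$ is a \emph{nondeterministic kernel} if
$\{s\mid\kappa(s)\cap A\neq\varnothing\}$ is measurable for every
$A\in w(S)$. It is \emph{image-finite} if each $\kappa(s)$ is finite.
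\end{definition}

\subsection{Effectivity Functions}
If Angel can force the outcome into a set, then she can force it into any
larger one. Accordingly, a \emph{portfolio} is a family $V\subseteq w(S)$
which is closed under passing to measurable supersets. For
$H\subseteq\subp(S)\times[0,1]$ write $H_q:=\{\mu\mid\langle\mu,q\rangle\in H\}$.

\begin{definition}
A map $P$ which assigns a portfolio to each state is an \emph{effectivity
function} on $S$ if it is \emph{t-measurable}, that is, if
\[
  T_H:=\{\langle s,q\rangle\mid H_q\in P(s)\}
\]
is measurable in $S\times[0,1]$ for all $H\in w(S)\otimes\mathcal{B}([0,1])$.

A portfolio $V$ is \emph{finitary} if there are finitely many finite sets
$E_1,\dots,E_k\subseteq\subp(S)$, its \emph{generators}, with
\[
  V=\{A\in w(S)\mid E_i\subseteq A\text{ for some }i\}.
\]
The map $P$ is \emph{finitary} if each $P(s)$ is.
\end{definition}

The generators may depend on the state in an arbitrary way, with no bound on
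their number or size. They may be empty, and we do not need them to be
measurable. Taking $H=A\times[0,1]$ and cutting $T_H$ at $q=0$ shows that
every effectivity function has this property:
\begin{equation}\label{eq:meas}
  \{s\mid A\in P(s)\}\text{ is measurable for each }A\in w(S).
\end{equation}

Finitary portfolios commute with monotone limits.

\begin{lemma}\label{lem:limits}
Let $V$ be a finitary portfolio, and let the sets $A_n\in w(S)$ increase or
decrease to $A$. Then for all large $n$ we have $A_n\in V$ iff $A\in V$.
\end{lemma}

\begin{proof}
Whether a measurable set belongs to $V$ depends only on its intersection with
the union $F$ of the generators. Since $F$ is finite, $A_n\cap F=A\cap F$ for
all large $n$.
\end{proof}

\section{Bisimulations}\label{sec:bisim}

In related states Angel should be able to achieve the same, up to the lifted
relation on measures.

\begin{definition}
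A \emph{state bisimulation} on an effectivity function $P$ is a symmetric
relation $R$ on $S$ such that $s\mathrel{R}t$ implies
\[
  \forall A\in P(s)\ \exists B\in P(t)\ \forall\nu\in B\ \exists\mu\in A:\
  \mu\lift{R}\nu.
\]
Two states are \emph{bisimilar} if some state bisimulation relates them.
\end{definition}

We first show that kernels supply finitary effectivity functions, and then
turn to the logic. The two subsections are independent of each other.

\subsection{From Kernels to Effectivity Functions}
For finitary maps the real parameter in t-measurability comes for free. We use
the Monotone Class Theorem~\cite[Theorem~3.4]{Bil}: a family of sets which
contains an algebra and is closed under limits of increasing and of decreasing
sequences contains the $\sigma$-algebra generated by that algebra.

\begin{proposition}\label{prop:tmeas}
On any measurable space, a finitary map $P$ which satisfies~\eqref{eq:meas} is
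t-measurable.
\end{proposition}

\begin{proof}
The sets $H=\bigcup_{j\le m}A_j\times I_j$, where $A_j\in w(S)$ and
$I_1,\dots,I_m$ is a Borel partition of $[0,1]$, form an algebra which
generates $w(S)\otimes\mathcal{B}([0,1])$. For such an $H$ the set
\[
  T_H=\bigcup_{j\le m}\{s\mid A_j\in P(s)\}\times I_j
\]
is measurable. If measurable sets $H^n$ increase or decrease to $H$, then by
Lemma~\ref{lem:limits} the indicator functions of $T_{H^n}$ converge pointwise
to that of $T_H$. So the measurable sets $H$ for which $T_H$ is measurable
form a monotone class, and the assertion follows.
\end{proof}

This gives the theorem on kernels, with no condition on the state space.

\begin{theorem}\label{thm:kernel}
If $\kappa$ is an image-finite nondeterministic kernel on a measurable space
$S$, then $P(s):=\{A\in w(S)\mid\kappa(s)\subseteq A\}$ defines an effectivity
function.
\end{theorem}

\begin{proof}
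The map $P$ is finitary, and $\{s\mid A\in P(s)\}$ is the complement of the
measurable set $\{s\mid\kappa(s)\cap A^c\neq\varnothing\}$. Apply
Proposition~\ref{prop:tmeas}.
\end{proof}

\subsection{The Logical Characterization}
The logic $\two$ has state formulas $\varphi$ and measure formulas $\psi$:
\begin{align*}
  \varphi&::=\top\mid\varphi_1\wedge\varphi_2\mid\dia\psi\mid\Box\psi,\\
  \psi&::=\psi_1\wedge\psi_2\mid\psi_1\vee\psi_2\mid[\varphi\bowtie q],
\end{align*}
with ${\bowtie}\in\{<,>\}$ and $q\in\mathbb{Q}\cap[0,1)$. Given an effectivity
function $P$ on $S$, write $\sem{\varphi}\subseteq S$ and
$\sem{\psi}\subseteq\subp(S)$ for the sets on which these formulas hold. The
symbols $\top,\wedge,\vee$ have their usual meaning, and
\begin{align*}
  s\models\dia\psi&\iff\sem{\psi}\in P(s),\\
  s\models\Box\psi&\iff\sem{\psi}^c\notin P(s),\\
  \mu\models[\varphi\bowtie q]&\iff\mu(\sem{\varphi})\bowtie q.
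\end{align*}
By~\eqref{eq:meas} and induction, all these sets are measurable, so the
clauses make sense. The language is countable.

The easy direction is the usual induction, as in~\cite{DS}.

\begin{lemma}\label{lem:sound}
Let $R$ be a state bisimulation on $P$. If $A\in w(S)$ is $\overline{R}$-closed,
then $\{s\mid A\in P(s)\}\in\Sigma_R$. Moreover, $\sem{\varphi}\in\Sigma_R$
for every state formula $\varphi$.
\end{lemma}

\begin{proof}
If $A\in P(s)$ and $s\mathrel{R}t$, the matching set $B\in P(t)$ is contained
in $A$, because $A$ is $\overline{R}$-closed. Hence $A\in P(t)$, which
together with~\eqref{eq:meas} proves the first claim. Now show by simultaneous
induction that $\sem{\varphi}\in\Sigma_R$ and that $\sem{\psi}$ is
$\overline{R}$-closed. The propositional cases are clear, and the case
$[\varphi\bowtie q]$ follows from the definition of $\overline{R}$. For
$\dia\psi$ and $\Box\psi$ apply the first claim to $\sem{\psi}$ and to
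$\sem{\psi}^c$, respectively.
\end{proof}

We come to the main theorem. The proof does not need $\Box$, so we write
$s\approx t$ if $s$ and $t$ satisfy the same $\Box$-free state formulas.

\begin{theorem}\label{thm:main}
Let $P$ be a finitary effectivity function on a standard Borel space. Then
$\approx$ is a state bisimulation. In particular, states which satisfy the
same formulas of $\two$ are bisimilar.
\end{theorem}

\begin{proof}
1. Call $[\varphi\bowtie q]$ a \emph{test} if $\varphi$ is $\Box$-free. For a
measure $\mu$, list the tests it satisfies in a sequence, repetitions being
allowed; one of $[\top>0]$ and $[\top<1/2]$ is always among them. Let
$\psi_{\mu,n}$ be the conjunction of the first $n$ tests in this list.

Suppose that $\nu\models\psi_{\mu,n}$ for all $n$. Then
$\mu(\sem{\varphi})=\nu(\sem{\varphi})$ for every $\Box$-free $\varphi$, since
a rational strictly between the two values would give a test satisfied by
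$\mu$ but not by $\nu$. These countably many sets $\sem{\varphi}$ include $S$
and are closed under finite intersections, so Lemma~\ref{lem:compact} yields
$\mu\lift{\approx}\nu$.

2. Let $s\approx t$ and $A\in P(s)$. Choose a generator $E\subseteq A$ of
$P(s)$, and put
\[
  \psi_n:=\bigvee_{\mu\in E}\psi_{\mu,n},\qquad B:=\bigcap_n\sem{\psi_n},
\]
where an empty disjunction stands for $[\top<0]$. Since
$E\subseteq\sem{\psi_n}$, we have $s\models\dia\psi_n$, hence
$t\models\dia\psi_n$. Thus the decreasing sets $\sem{\psi_n}$ all lie in
$P(t)$, and $B\in P(t)$ by Lemma~\ref{lem:limits}.

Now let $\nu\in B$. As $E$ is finite, there is one $\mu\in E\subseteq A$ with
$\nu\models\psi_{\mu,n}$ for infinitely many $n$, and therefore for all $n$.
By the first part, $\mu\lift{\approx}\nu$.
\end{proof}

Together with Lemma~\ref{lem:sound} this gives the full characterization.

\begin{corollary}\label{cor:char}
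For a finitary effectivity function on a standard Borel space, bisimilarity
coincides with $\two$-equivalence and with $\approx$. In particular it is
smooth, that is, determined by countably many Borel sets.\qed
\end{corollary}

The hypothesis on $S$ entered only through Theorem~\ref{thm:regular}, which
was applied only to measures $\mu$ taken from a generator. So the same proof
works for the Borel sets of any Hausdorff space, provided the measures in the
generators are inner regular with respect to compact sets. On analytic spaces
this is automatic~\cite[Theorem~7.4.3]{Bog}.

\section{Subsystems: A By-Product}\label{sec:sub}

Let $P$ be an effectivity function on $S$, let $\C$ be a sub-$\sigma$-algebra
of the measurable sets, and let $r:\subp(S)\to\subp(S,\C)$ be the restriction
map, which is measurable. Following~\cite{DS}, call $\C$ a \emph{subsystem} of
$P$ if
\[
  P_{\C}(s):=\{D\in w(S,\C)\mid r^{-1}[D]\in P(s)\}
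\]
defines an effectivity function on $(S,\C)$. It is shown
in~\cite[Section~5.2]{DS} that smooth bisimulation equivalences on Polish
spaces induce subsystems, and this is then applied to bisimilarity for
finitary $P$. In the finitary case neither smoothness nor a topology is
required.

\begin{corollary}
If $P$ is a finitary effectivity function on a measurable space and $R$ is a
state bisimulation on $P$, then $\Sigma_R$ is a subsystem of $P$.
\end{corollary}

\begin{proof}
Put $\C:=\Sigma_R$. The images under $r$ of the generators of $P(s)$ generate
$P_\C(s)$, so $P_\C$ is finitary. Since $\mu\lift{R}\nu$ means
$r(\mu)=r(\nu)$, each set $r^{-1}[D]$ with $D\in w(S,\C)$ is
$\overline{R}$-closed. By Lemma~\ref{lem:sound}, $P_\C$
satisfies~\eqref{eq:meas} on $(S,\C)$, and Proposition~\ref{prop:tmeas}
applies.
\end{proof}

\section{Conclusions \& Further Work}\label{sec:concl}

The logical characterization for finitary effectivity functions needs inner
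regularity, the intersection property of nested compact sets, and the
pigeonhole principle. Descriptive set theory can be avoided because a
bisimulation asks only for the measures of the invariant sets, which is less
than the Blackwell--Mackey Theorem provides. One should not expect the state
space to become irrelevant altogether: for labelled Markov processes the
characterization fails on general measurable spaces~\cite{ST}.

Doberkat and S\'anchez Terraf ask in their closing section whether
t-measurability can be derived from lighter assumptions.
Proposition~\ref{prop:tmeas} does this for finitary maps. Its proof does not
extend to countably infinite generators, for which Lemma~\ref{lem:limits}
fails, so image-countable kernels would require a different argument.

\end{document}
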